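\documentclass[11pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}
\numberwithin{equation}{section}

\newcommand{\A}{\text{\normalfont\textsc{a}}}
\newcommand{\D}{\text{\normalfont\textsc{d}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\tb}{\bar{\mathsf{t}}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\thX}{\theta_{\mathsf{X}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\face}[4]{R\big[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big]}

\begin{document}

\begin{center}
\textbf{\Large Antiperiodic dynamical 6-vertex model: a short proof of the
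completeness of the homogeneous $T$-$Q$ equation}

\vspace{18pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Levy-Bencheton, Niccoli and Terras showed that, for an even number $\N$ of sites,
each eigenvalue of the antiperiodic dynamical 6-vertex transfer matrix solves
Baxter's homogeneous $T$-$Q$ equation with a function $Q$ which factorizes into
$\N$ theta functions. We give a short and self-contained proof, in which $Q$ comes
from an eigenvector of a linear map on a finite-dimensional space of pairs of theta
functions. Separation of variables is not used, and the argument applies equally to
odd $\N$. We also show that, for one of the three non-trivial shifts of the
dynamical parameter, $Q$ must be allowed an exponential factor, which appears in
the Ansatz of these authors but not in the printed statement of their theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

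This paper returns to the work \cite{LNT} of Levy-Bencheton, Niccoli and Terras on
the antiperiodic dynamical 6-vertex model. Its subject is their completeness
theorem for the homogeneous $T$-$Q$ equation, Theorem~4.3 of
\cite{LNT}.\footnote{All statements of \cite{LNT} are quoted from the arXiv version.}

The dynamical 6-vertex, or solid-on-solid, model goes back to Baxter's construction
of the eight-vertex eigenvectors \cite{Bax73}. Its antiperiodic transfer matrix was
diagonalized in \cite{FS,Nic,LNT} by Sklyanin's separation of variables (SOV)
\cite{Skl}. This method describes the eigenvalues by $\N$ quadratic equations, one
at each inhomogeneity parameter. To pass to Bethe equations, one has to show that
each eigenvalue satisfies the functional $T$-$Q$ equation \cite{Bax82} with a
function $Q$ of a prescribed factorized form. This is what is meant here by
completeness.

For the antiperiodic XXZ chain, completeness was established in \cite{NT15}. In the
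elliptic case, an Ansatz for $Q$ was derived in \cite{LNT} from the double-Bloch
solutions of \cite{KLWZ}, and was proven complete for even $\N$. The result was
carried over to the twisted eight-vertex model in \cite{NT16}, and both papers left
odd $\N$ open. Recent work concerns the periodic XYZ chain, for which completeness
of a system of Wronskian type is conjectured in \cite{JLMT} and a proof based on
B\'ezout's theorem is outlined in \cite{Zho}. We know of no proof of the theorem of
\cite{LNT} other than the original one.

That proof starts from the SOV description of the spectrum. It splits the
inhomogeneities into two halves and constructs by interpolation two theta functions
of order $\N/2$ which solve a discrete system. The continuation of this system to
all values of the spectral parameter brings in two more unknown functions. These
are identified with the first two through a quadratic identity, an elimination and
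a relation of Wronskian type, and $Q$ is finally assembled from the two halves.

Our main purpose is to replace this construction by one linear observation. Write
the $T$-$Q$ equation with three different functions $u,v,w$ in place of the three
occurrences of $Q$. The quadratic equations then say that $(u,v)\mapsto(v,w)$ maps
a finite-dimensional space into itself. Any eigenvector of this map solves the
$T$-$Q$ equation up to a constant twist, which a Wronskian removes. No splitting,
interpolation or elimination is needed, and the parity of $\N$ plays no role. The
two properties of the eigenvalues that we use are derived directly from the
Boltzmann weights, so that the proof relies only on classical facts about theta
functions.

Two ingredients are borrowed from \cite{LNT}: the idea of adjusting the norm of a
theta function so that a determinant vanishes (Lemma~4.1 there), and the Wronskian
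of $Q$ with its translate by a period (Sections~4.3 and~4.4 there, see also
\cite{BM}). Obtaining a quasi-periodic solution as an eigenvector of a translation
is the classical device of Floquet and Picard for differential equations
\cite[Ch.~XV]{Ince}.

Section~\ref{sec-model} defines the model and establishes the two properties of its
eigenvalues. In Section~\ref{sec-TQ} we state and prove the completeness theorem,
and then show on two sites that the exponential factor in the statement cannot be
omitted. Appendix~\ref{app} collects the facts on theta functions.

\section{The antiperiodic model and its transfer matrix}
\label{sec-model}

Let $\theta(\lambda)=\theta_1(\lambda|\omega)$, with $\Im\omega>0$, and let
$\Gamma=\pi\mathbb{Z}+\pi\omega\mathbb{Z}$. We fix $\N\ge1$ and $\x,\y\in\{0,1\}$,
with $(\x,\y)\neq(0,0)$ if $\N$ is even. As in \cite{LNT}, the crossing parameter
is generic, by which we mean $\eta\notin\pi\mathbb{Q}+\pi\omega\mathbb{Q}$, and the
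inhomogeneities $\xi_1,\dots,\xi_\N$ satisfy
\begin{equation}\label{inh}
  \xi_j-\xi_k\notin\Gamma,\qquad \xi_j-\xi_k\pm\eta\notin\Gamma\qquad(j\neq k).
\end{equation}
We write $f^\pm(\lambda)=f(\lambda\pm\eta)$ for any function $f$, and set
\begin{equation}
  \D(\lambda)=\prod_{k=1}^\N\theta(\lambda-\xi_k),\qquad \A=\D^+,\qquad
  \eps=(-1)^{\x+\y+\x\y},\qquad \gamma=\x\pi+\y\pi\omega .
\end{equation}
Thus $\eps=-1$ unless $(\x,\y)=(0,0)$. By \eqref{inh}, each zero $z$ of $\D$ is
simple and satisfies $\A(z)\,\D(z-\eta)\neq0$.

\subsection{Face weights and space of states}

The heights take their values in $(\gamma-\N\eta)/2+\eta\mathbb{Z}$, a set which
does not meet $\Gamma$. The function $g(t)=e^{i\y t}\theta(t)$ is therefore
non-zero at each height, and by \eqref{theta-per} it satisfies
\begin{equation}\label{g-refl}
  g(\gamma-t)=-\eps\,g(t).
\end{equation}
A face has weight zero unless its neighboring heights differ by $\pm\eta$. The
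remaining weights are
\begin{equation}\label{weights}
  \face{a}{b}{e}{c}(\lambda)=
  \begin{cases}
    \theta(\lambda+\eta) & \text{if } a\neq c,\\
    \theta(\lambda)\,g(e)/g(a) & \text{if } a=c,\ b\neq e,\\
    \theta(\eta)\,g(a\mp\lambda)/g(a) & \text{if } a=c,\ b=e=a\pm\eta.
  \end{cases}
\end{equation}
For $e=a+\alpha\eta$, $b=a+\sigma'\eta$ and $c=b+\alpha'\eta=e+\sigma\eta$, this is
the entry in row $(\alpha',\sigma')$ and column $(\alpha,\sigma)$ of the dynamical
$R$-matrix $R(\lambda|a)$ of \cite[eq.~(2.1)]{LNT}.

The space of states, denoted by $\bar{\mathbb{D}}^{(0)}_{\mathsf{(6VD)},\N}$ in
\cite{LNT}, has a basis labelled by the $2^\N$ paths
$\mathbf{t}=(t_1,\dots,t_{\N+1})$ with $t_{k+1}-t_k=\pm\eta$ and
$t_1+t_{\N+1}=\gamma$. Here $t_1$ is the dynamical parameter and the signs of the
steps are the spins. In this basis the antiperiodic transfer matrix reads
\begin{equation}\label{transfer}
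  \langle\mathbf{s}|\,\Tb(\lambda)\,|\mathbf{t}\rangle
  =\prod_{k=1}^\N\face{s_k}{s_{k+1}}{t_k}{t_{k+1}}(\lambda-\xi_k).
\end{equation}
The twist $\kappa$ of \cite{LNT} multiplies \eqref{transfer} by
$\kappa^{(t_1-s_1)/\eta}$. This is a conjugation by a constant diagonal matrix, so
we take $\kappa=1$. The spectrum $\Sigma_{\Tb}$ is the set of functions $\tb$ for
which there is a vector $\Psi\neq0$ with $\Tb(\lambda)\Psi=\tb(\lambda)\Psi$ for
all $\lambda$.

\subsection{Quasi-periodicity and inversion identity}

The following properties are known \cite{FS,Nic,LNT}. We include a direct proof,
whose second half is the usual quantum determinant argument (see \cite{FV}) written
in terms of faces.

\begin{proposition}\label{prop-t}
Each $\tb\in\Sigma_{\Tb}$ is entire and satisfies
\begin{align}
  &\frac{\tb}{\D}(\lambda+\pi)=(-1)^\y\,\frac{\tb}{\D}(\lambda),\qquad
   \frac{\tb}{\D}(\lambda+\pi\omega)=(-1)^\x e^{-i\N\eta}\,\frac{\tb}{\D}(\lambda),
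   \label{per-t}\\
  &\tb(z)\,\tb(z-\eta)=\eps\,\A(z)\,\D(z-\eta)\qquad\text{whenever } \D(z)=0.
   \label{inv}
\end{align}
\end{proposition}

\begin{proof}
In each of the three cases, the weight \eqref{weights} is a constant multiple of
\[
  e^{i\y(\alpha'-\alpha)\lambda/2}\,\theta(\lambda+\delta),\qquad
  \delta=\frac{\eta}{2}+\frac{\alpha'(b+c)-\alpha(a+e)}{4}.
\]
These expressions telescope along a row. By the boundary condition, a non-zero
matrix element \eqref{transfer} with $t_1=s_1+\alpha\eta$ is thus a constant
multiple of $e^{-i\y\alpha\lambda}\prod_k\theta(\lambda-\xi_k+\delta_k)$, with
$\sum_k\delta_k=(\N\eta-\alpha\gamma)/2$. It is entire and obeys \eqref{per-t}. The
same holds for $\tb$, which is a fixed linear combination of matrix elements.

It follows that $\tb\,\tb^-/(\A\,\D^-)$ is $\Gamma$-periodic, so it suffices to
prove \eqref{inv} for $z=\xi_n$. We use the following local identity, in which
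$b=a+\sigma\eta$ and $m=b+\alpha'\eta$, with $\sigma,\alpha'=\pm1$:
\begin{equation}\label{local}
  \sum_{\alpha=\pm1}\alpha\,\face{a}{b}{a+\alpha\eta}{m}(\lambda)\,
  \face{a+\alpha\eta}{m}{a}{c}(\lambda-\eta)
  =\alpha'\,\delta_{b,c}\,\theta(\lambda+\eta)\,\theta(\lambda-\eta)\,
  \frac{g(a)}{g(b)}.
\end{equation}
If $m\neq a$, only $\alpha=\sigma$ and $c=b$ contribute, and \eqref{local} is read
off from \eqref{weights}. If $m=a$ and $c\neq b$, the two terms are
$\pm\theta(\eta)\theta(\lambda)g(a-\sigma\lambda)/g(a)$ and cancel. If $m=a$ and
$c=b$, the sum is
\[
  \sigma\,\frac{\theta(\eta)^2g(a+\lambda)g(a-\lambda)
  -\theta(\lambda)^2g(a+\eta)g(a-\eta)}{g(a)\,g(b)},
\]
and \eqref{local} is the addition formula \eqref{addition}.

Now fix two paths $\mathbf{r},\mathbf{t}$. Let $\mu_k=\xi_n-\xi_k$, and let $C_k$
be the $2\times2$ matrix with entries
\[
  (C_k)_{\alpha_k,\alpha_{k+1}}
  =\face{r_k}{r_{k+1}}{s_k}{s_{k+1}}(\mu_k)\,
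   \face{s_k}{s_{k+1}}{t_k}{t_{k+1}}(\mu_k-\eta),
  \qquad s_j=r_j+\alpha_j\eta .
\]
The boundary condition on $\mathbf{s}$ is $\alpha_{\N+1}=-\alpha_1$, so that
\[
  \langle\mathbf{r}|\,\Tb(\xi_n)\,\Tb(\xi_n-\eta)\,|\mathbf{t}\rangle
  =\operatorname{tr}(C_1\cdots C_\N\,\sigma^x),\qquad
  \sigma^x=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big).
\]
The row vector $\ell=(1,-1)$ satisfies $\ell\sigma^x=-\ell$ and, by \eqref{local},
\begin{equation}\label{propag}
  \ell\,C_k=\delta_{r_{k+1},t_{k+1}}\,\theta(\mu_k+\eta)\,\theta(\mu_k-\eta)\,
  \frac{g(r_k)}{g(r_{k+1})}\;\ell\qquad\text{if } r_k=t_k .
\end{equation}
For $k=n$, the first face equals $\theta(\eta)\delta_{s_n,r_{n+1}}$. The second
vanishes unless $s_n=t_{n+1}$, and then changes sign with $\alpha_{n+1}$. Hence
$C_n=0$ unless $r_{n+1}=t_{n+1}$, and the rows of $C_n$ are multiples of $\ell$.
The trace is therefore the eigenvalue on $\ell$ of
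$C_{n+1}\cdots C_\N\,\sigma^xC_1\cdots C_n$. We compute it by applying
\eqref{propag} to each factor in turn, noting that $r_{\N+1}=t_{\N+1}$ implies
$r_1=t_1$. The result is
\[
  -\delta_{\mathbf{r},\mathbf{t}}\,\A(\xi_n)\,\D(\xi_n-\eta)\,
  \frac{g(r_1)}{g(r_{\N+1})}
  =\eps\,\A(\xi_n)\,\D(\xi_n-\eta)\,\delta_{\mathbf{r},\mathbf{t}},
\]
by \eqref{g-refl}. This gives \eqref{inv}.
\end{proof}

\section{Completeness of the homogeneous functional $T$-$Q$ equation}
\label{sec-TQ}

From now on $(\x,\y)\neq(0,0)$, except in Remark~\ref{rem-00}. We introduce the
sublattice $\Gamma'=p\mathbb{Z}+q\mathbb{Z}$ of index two in $\Gamma$, and its
theta function:
\begin{equation}\label{pq}
  (p,q)=\begin{cases}(2\pi,\ \x\pi+\pi\omega)&\text{if }\y=1,\\
                     (\pi,\ 2\pi\omega)&\text{if }\y=0,\end{cases}
  \qquad\qquad
  \thX(\lambda)=\theta_1\Big(\frac{\pi\lambda}{p}\,\Big|\,\frac{q}{p}\Big).
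\end{equation}
Up to a constant factor, this is the function $\thX$ of \cite{LNT} (see
Appendix~\ref{app}).

\begin{theorem}\label{th-main}
Let $\N\ge1$, let \eqref{inh} hold, and let $\tb\in\Sigma_{\Tb}$. Then there is a
function
\begin{equation}\label{Q-form}
  Q(\lambda)=e^{-ih\lambda}\prod_{j=1}^\N\thX(\lambda-\lambda_j),\qquad
  h=0\ \text{ if }\y=1,\qquad h\in\{0,1\}\ \text{ if }\y=0,
\end{equation}
with $\lambda_1,\dots,\lambda_\N\in\mathbb{C}$, such that
\begin{equation}\label{TQ}
  \tb(\lambda)\,Q(\lambda)
  =\eps\,\A(\lambda)\,Q(\lambda-\eta)+\D(\lambda)\,Q(\lambda+\eta).
\end{equation}
\end{theorem}

For even $\N$ this is Theorem~4.3 of \cite{LNT}, with one correction. The form
\eqref{Q-form} is the Ansatz of Section~4.4 of \cite{LNT}, whose completeness is
announced at the start of their Section~4.5. The theorem itself, however, is
printed with $h=0$ in all cases. For $(\x,\y)=(1,0)$ that version is false, as
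Proposition~\ref{prop-h} shows.

To describe the functions \eqref{Q-form} by their quasi-periodicity, set
$m(\lambda)=(-e^{-i\pi(2\lambda+q)/p})^\N$. For $\nu\in\mathbb{C}$, let
$\Theta_\nu$ be the space of entire functions $f$ such that
\begin{equation}\label{Theta}
  f(\lambda+p)=(-1)^\N f(\lambda),\qquad f(\lambda+q)=m(\lambda-\nu)\,f(\lambda).
\end{equation}
It has dimension $\N$, and its elements are the multiples of the products
$\prod_{j=1}^\N\thX(\lambda-\lambda_j)$ with $\sum_j\lambda_j=\N\nu$. Hence the set
$\mathcal{Q}$ of non-zero multiples of the functions \eqref{Q-form} consists of the
non-zero entire functions with
\begin{equation}\label{class}
  Q(\lambda+p)=(-1)^{\N+h}\,Q(\lambda),\qquad
  Q(\lambda+q)=\mathrm{const}\cdot e^{-2\pi i\N\lambda/p}\,Q(\lambda),
\end{equation}
where $h$ is as in \eqref{Q-form}. In particular, $\mathcal{Q}$ is stable under
translations and under multiplication by $e^{ik\lambda}$, $k\in\mathbb{Z}$.

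We deduce the theorem from two lemmas. The first solves \eqref{TQ} up to a twist,
and the second computes the twist.

\subsection{A twisted $T$-$Q$ equation as an eigenvalue problem}

\begin{lemma}\label{lem-eigen}
For each $\tb\in\Sigma_{\Tb}$ there exist $P\in\mathcal{Q}$ and
$\rho\in\mathbb{C}\setminus\{0\}$ such that
\begin{equation}\label{twisted}
  \tb\,P=\eps\rho^{-1}\A\,P^-+\rho\,\D\,P^+ .
\end{equation}
\end{lemma}

\begin{proof}
Given $u,v\in\Theta_\nu$, define a meromorphic function $w$ by
\begin{equation}\label{uvw}
  \tb\,v=\eps\,\A\,u^-+\D\,w^+ .
\end{equation}
By \eqref{per-t} and \eqref{theta-per}, the functions $\tb/\D$ and $\A/\D$ are
$p$-periodic, and the shift by $q$ multiplies them by $\zeta$ and $\zeta^2$
respectively, where $\zeta=e^{-2\pi i\N\eta/p}=m^+/m$. Hence $w$ obeys
\eqref{Theta} too. It lies in $\Theta_\nu$ exactly when it has no poles, that is,
when
\begin{equation}\label{K}
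  \tb(z)\,v(z)=\eps\,\A(z)\,u(z-\eta)\qquad\text{whenever } \D(z)=0 .
\end{equation}
Let $K_\nu$ be the space of pairs $(u,v)\in\Theta_\nu\times\Theta_\nu$ which
satisfy \eqref{K}.

\smallskip
\emph{The linear map $(u,v)\mapsto(v,w)$ sends $K_\nu$ into itself.}
If $\D(z)=0$, then $\A(z-\eta)=0$, and \eqref{uvw} at $z-\eta$ reads
$\tb(z-\eta)\,v(z-\eta)=\D(z-\eta)\,w(z)$. We multiply by $\tb(z)$, use
\eqref{inv}, and divide by $\D(z-\eta)\neq0$. This gives
$\tb(z)\,w(z)=\eps\,\A(z)\,v(z-\eta)$, which is \eqref{K} for the pair $(v,w)$.

\smallskip
\emph{The space $K_\nu$ is non-zero for some $\nu$.}
By quasi-periodicity, it is enough to impose \eqref{K} at $2\N$ points $z$ which
represent the zeros of $\D$ modulo $\Gamma'$. If $\vartheta_1,\dots,\vartheta_\N$
is a basis of $\Theta_0$, then the functions $\vartheta_j(\lambda-\nu)$ form a
basis of $\Theta_\nu$. So \eqref{K} is a square linear system, with rows
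\[
  \Big(\ \big(\tb(z)\,\vartheta_j(z-\nu)\big)_{1\le j\le\N}\ ,\
  \big(-\eps\,\A(z)\,\vartheta_j(z-\eta-\nu)\big)_{1\le j\le\N}\ \Big).
\]
Its determinant $\Delta(\nu)$ is entire and $p$-periodic. Replacing $\nu$ by
$\nu-q$ multiplies the row $z$ by $m(z-\nu)$, and each of the last $\N$ columns by
a further factor $\zeta^{-1}$. Thus
\[
  \Delta(\nu-q)=\mathrm{const}\cdot e^{4\pi i\N^2\nu/p}\,\Delta(\nu).
\]
Suppose that $\Delta$ has no zero. Then $(\Delta'/\Delta)'$ is entire and elliptic,
so $\Delta'/\Delta$ is affine. Being $p$-periodic, it is constant, which
contradicts the last equation. Hence $\Delta(\nu)=0$ for some $\nu$.

\smallskip
For this $\nu$, our map has an eigenvector $(u,v)\in K_\nu$, say with eigenvalue
$\rho$. Then $v=\rho u$, $w=\rho^2u$ and $u\neq0$. Equation \eqref{uvw} excludes
$\rho=0$, and after division by $\rho$ it is \eqref{twisted} with $P=u$.
\end{proof}

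\subsection{Removal of the twist: proof of the completeness}

For $P\in\mathcal{Q}$, we define $\widetilde P\in\mathcal{Q}$ and a Wronskian $W$ by
\begin{equation}\label{def-W}
  \widetilde P(\lambda)=
  \begin{cases}P(\lambda+\pi)&\text{if }\y=1,\\
               e^{i\N\lambda}P(\lambda+\pi\omega)&\text{if }\y=0,\end{cases}
  \qquad\qquad W=P\,\widetilde P^--\eps\,P^-\widetilde P .
\end{equation}
Suppose that $P$ solves \eqref{twisted}. Dividing this equation by $\D$, shifting
$\lambda$ by $\pi$ or $\pi\omega$ and using \eqref{per-t}, we obtain
\begin{equation}\label{twisted2}
  \eps\,\tb\,\widetilde P=\eps\rho^{-1}\A\,\widetilde P^-+\rho\,\D\,\widetilde P^+ .
\end{equation}

\begin{lemma}\label{lem-W}
If $P\in\mathcal{Q}$ solves \eqref{twisted}, then there exist $k\in\mathbb{Z}$ and
$c\neq0$ such that $W=c\,e^{2ik\lambda}\D$ and $\rho=\pm e^{-ik\eta}$.
\end{lemma}

\begin{proof}
We use the following fact twice. Let $f\neq0$ be meromorphic and $2\pi$-periodic,
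and suppose that the shifts by $q$ and by $\eta$ multiply it by constants. Then
$f=c\,e^{ij\lambda}$ with $j\in\mathbb{Z}$. Indeed, the periods $2\pi,q,\eta$ of
$f'/f$ generate a non-discrete group, so $f'/f$ is constant.

By \eqref{class}, the shift by $q$ multiplies both $\widetilde P/P$ and $W/\D$ by
constants. The shift by $\pi$ sends $(P,\widetilde P)$ to
$(\widetilde P,(-1)^\N P)$ if $\y=1$, and to $(-1)^h((-1)^\N P,\widetilde P)$ if
$\y=0$. Hence $\widetilde P/P$ is $2\pi$-periodic and $W/\D$ is $\pi$-periodic.

If $W=0$, then $f=\widetilde P/P$ satisfies $f^-=-f$. The fact above then gives
$e^{ij\eta}=-1$ for an integer $j$, which is impossible for generic $\eta$. So
$W\neq0$. Eliminating $\tb$ between \eqref{twisted} and \eqref{twisted2} gives
$\rho\,\D\,W^+=\rho^{-1}\A\,W$, that is,
\[
  (W/\D)^+=\rho^{-2}\,W/\D .
\]
The same fact, together with $\pi$-periodicity, gives $W/\D=c\,e^{2ik\lambda}$ and
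therefore $\rho^{-2}=e^{2ik\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Take $P$ and $\rho$ from Lemma~\ref{lem-eigen}, and $k$ from Lemma~\ref{lem-W}. If
$\rho=e^{-ik\eta}$, then $Q=e^{-ik\lambda}P$ solves \eqref{TQ}, by \eqref{twisted}.
If $\rho=-e^{-ik\eta}$, then $Q=e^{-ik\lambda}\widetilde P$ solves \eqref{TQ}, by
\eqref{twisted2} and $\eps=-1$. In both cases $Q\in\mathcal{Q}$, so $Q$ has the
form \eqref{Q-form} after normalization.
\end{proof}

\begin{rem}\label{rem-00}
The argument also covers $(\x,\y)=(0,0)$ with $\N$ odd, where $\eps=1$. We keep
\eqref{pq} and \eqref{def-W}. In the two lemmas, only the proof of $W\neq0$
changes: $W=0$ would now make $\widetilde P/P$ an $\eta$-periodic function, hence a
constant, whereas it is $\pi$-antiperiodic. The functions $e^{-ik\lambda}P$ and
$e^{-ik\lambda}\widetilde P$ both solve \eqref{TQ} with $\tb$ replaced by $\pm\tb$,
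the sign being that of Lemma~\ref{lem-W}, and one of them has $h=0$. Multiplication
by $e^{i\pi\lambda/\eta}$ reverses the sign. So \eqref{TQ} has a solution
$e^{i\pi l\lambda/\eta}\prod_{j=1}^\N\theta_1(\lambda-\lambda_j|2\omega)$ with
$l\in\{0,1\}$, which is one of the forms proposed in \cite[Section~4.4]{LNT}. This
case corresponds to the periodic XYZ chain of odd length \cite{NT16}, for which a
different argument is outlined in \cite{Zho}.
\end{rem}

\subsection{On the exponential factor: the case of two sites}

The following result is not used in the proof of Theorem~\ref{th-main}. It
justifies the form of the statement.

\begin{proposition}\label{prop-h}
Let $(\x,\y)=(1,0)$ and $\N=2$, and let \eqref{inh} hold. There is an eigenvalue
$\tb\in\Sigma_{\Tb}$ for which \eqref{TQ} has no solution of the form
$Q(\lambda)=\thX(\lambda-\lambda_1)\,\thX(\lambda-\lambda_2)$.
\end{proposition}

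\begin{proof}
Label the four paths by the signs of their steps, and set
$\Psi_1=|{+}{+}\rangle-|{-}{-}\rangle$ and $\Psi_2=|{+}{-}\rangle-|{-}{+}\rangle$.
From \eqref{weights}, \eqref{transfer} and $g(\pi/2+u)=\theta_2(u)$ we get
\[
  \Tb(\lambda)\Psi_1=\varphi(\lambda-\xi_1,\lambda-\xi_2+\eta)\,\Psi_2,\qquad
  \Tb(\lambda)\Psi_2=\varphi(\lambda-\xi_1+\eta,\lambda-\xi_2)\,\Psi_1,
\]
where
$\varphi(u,v)=\theta(\eta)\,[\theta(u)\theta_2(v)-\theta_2(u)\theta(v)]/\theta_2(0)$.
By \eqref{doubling} and \eqref{inh}, both coefficients are non-zero constant
multiples of $\theta_4(2\lambda-\xi_1-\xi_2+\eta|2\omega)$. A non-zero multiple
$\tb$ of this function is therefore an eigenvalue. It is even under the reflection
$\lambda\mapsto\xi_1+\xi_2-\eta-\lambda$, which exchanges $\A$ and $\D$.

Suppose that $Q(\lambda)=\thX(\lambda-\lambda_1)\thX(\lambda-\lambda_2)$ solves
\eqref{TQ}. Lemma~\ref{lem-W} with $P=Q$ and $\rho=1$ gives $k=0$ and $W=c\,\D$
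with $c\neq0$. We have
\[
  Q(\lambda+\pi\omega)=e^{-2i\lambda}\,\widetilde Q(\lambda),\qquad
  \widetilde Q(\lambda+\pi\omega)
  =e^{-2i(\lambda+\pi\omega-\lambda_1-\lambda_2)}\,Q(\lambda),
\]
so the shift by $\pi\omega$ multiplies $W/\D$ by
$e^{2i(\lambda_1+\lambda_2+\eta-\xi_1-\xi_2)}$. This yields the sum rule
$\lambda_1+\lambda_2\equiv\xi_1+\xi_2-\eta$ modulo $\pi$, and hence $Q$ is even
under the reflection. Then $\tb\,Q$ is even and non-zero, while $\D\,Q^+-\A\,Q^-$
is odd. This contradicts \eqref{TQ}.
\end{proof}

\section{Conclusion}

The inversion identity makes Baxter's three-term recursion act on a
finite-dimensional space of pairs of theta functions. An eigenvector of this action
and one Wronskian give the completeness theorem of \cite{LNT}, for odd as well as
for even $\N$. The proof of Theorem~\ref{th-main} uses nothing about $\tb$ beyond
Proposition~\ref{prop-t}, so it applies to any transfer matrix whose eigenvalues
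have those properties.

We have not reconsidered the converse statement, which constructs an eigenvector
from a suitable solution of \eqref{TQ} \cite[Theorem~4.2]{LNT}, nor the form
factors computed in \cite{LNT}. Both rest on the SOV basis.

\appendix
\section{Theta functions and useful identities}
\label{app}

We use the Jacobi theta functions $\theta_j(\lambda|\omega)$ of \cite{WW}, and omit
the second argument when it is $\omega$. The function $\theta=\theta_1$ is odd, its
zeros are simple and form the lattice $\Gamma$, and
\begin{equation}\label{theta-per}
  \theta(\lambda+\pi)=-\theta(\lambda),\qquad
  \theta(\lambda+\pi\omega)=-e^{-2i\lambda-i\pi\omega}\,\theta(\lambda).
\end{equation}
The functions $\theta_2(\lambda)=\theta(\lambda+\pi/2)$ and $\theta_4(\lambda)$ are
even. The dimension of the space \eqref{Theta} and the factorization of its
elements are the standard properties of theta functions of order $\N$
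\cite[Ch.~I]{Mum}. We also use two classical identities \cite{WW,KZ}:
\begin{align}
  &\theta(\lambda)^2\,\theta(a+\eta)\,\theta(a-\eta)
   -\theta(\eta)^2\,\theta(a+\lambda)\,\theta(a-\lambda)
   =\theta(a)^2\,\theta(\lambda+\eta)\,\theta(\lambda-\eta),\label{addition}\\
  &\theta(u)\,\theta_2(v)-\theta_2(u)\,\theta(v)
   =2\,\theta_1(u-v|2\omega)\,\theta_4(u+v|2\omega).\label{doubling}
\end{align}

For $(\x,\y)=(0,1)$ and $(1,0)$, the function $\thX$ of \eqref{pq} is exactly that
of \cite{LNT}. For $(\x,\y)=(1,1)$, that paper uses
$e^{i\lambda/2}\,\theta(\lambda/2)\,\theta((\lambda+\pi+\pi\omega)/2)$. By
\eqref{theta-per}, the shifts by $p=2\pi$ and $q=\pi+\pi\omega$ multiply this
function by $-1$ and $ie^{-i\lambda-i\pi\omega/2}$, as they do $\thX$. Both are
theta functions of order one, so they are proportional.

\end{document}
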